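\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{obs}[theorem]{Observation}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\cl}[1]{\langle #1\rangle}

\title{The pressing game conjecture via one-sided cuts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bixby-Flint-Mikl\'os conjectured that any two successful pressing sequences of a black-and-white graph are related by moves, each of which changes at most four entries. They proved this for paths. We prove it for all graphs, by adapting Kindred's method of cutting a state surface down to a disk while keeping its summands 1-sided. The constant four is optimal. As an application, a simple Markov chain on pressing sequences always converges to the uniform distribution.
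\end{abstract}

\maketitle

\section{Introduction}\label{S:Intro}

Let $G$ be a finite simple graph whose vertices are colored black and white. To {\it press} a black vertex $v$ is to reverse the color of each neighbor of $v$, complement the subgraph induced by these neighbors, and delete $v$.\footnote{Many authors keep $v$ as an isolated white vertex. This makes no difference.} A sequence of presses is {\it successful} if it leaves only isolated white vertices. All successful sequences of $G$ have the same length $r$. For two such sequences $P$ and $Q$, let $d(P,Q)$ be $r$ minus the length of a longest common subsequence.

This game comes from the theorem of Hannenhalli-Pevzner on sorting signed permutations by reversals \cite{hp}, where a successful sequence encodes a shortest series of inversions between two genomes. Their theorem says when a successful sequence exists. (Section \ref{S:Back} gives the background.) Usually there are very many, and one would like to sample them by a random walk with small steps. Such a walk must be able to reach every successful sequence.

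Bixby-Flint-Mikl\'os conjectured that steps with $d\leq 4$ always suffice \cite{bfm}. This is the {\it pressing game conjecture}. They proved it when $G$ is a path, in which case $d\leq 2$ suffices. Cooper-Davis recast the game in terms of binary matrices \cite{cd}, and Cooper-Whitlatch characterized the graphs with only one successful sequence \cite{cw}, but to our knowledge the conjecture has remained open. Our main theorem confirms it:

\begin{theorem}\label{T:main}
If $P$ and $Q$ are successful pressing sequences of a black-and-white graph, then there are successful pressing sequences $P=P_0,P_1,\hdots,P_k=Q$ with $d(P_{i-1},P_i)\leq 4$ for each $i$.
\end{theorem}

The idea of the proof comes from knot theory. Kindred showed that the crosscap number of a prime alternating knot equals the splice-unknotting number of Ito-Takimura \cite{it}, by cutting a state surface down to a disk, one crossing at a time \cite{kindred}. A cut may break the surface into boundary connect summands, and his induction needs each summand to remain 1-sided. If a cut produces a 2-sided summand, he finds a better cut inside the corresponding minimal tangle. As \textsection\ref{S:Surfaces} explains, these cuts are presses, and the 2-sided summands are all-white components. Thus the existence of a good cut is closely related to the theorem of Hannenhalli-Pevzner.

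We use the same descent at both ends of a sequence at once. By induction, two sequences are connected if they begin the same way or end the same way. If no sequence has a prescribed beginning and a prescribed ending, the obstruction is an all-white subgraph, and we look inside a minimal such subgraph for a better beginning and a better ending. The main difficulty is that this descent can get stuck. We show that it does so in only two configurations, and we find an explicit move in each.

Section \ref{S:White} describes all-white components, \textsection\ref{S:Tech} carries out the descent, and \textsection\ref{S:Main} completes the proof and shows that four cannot be replaced by three. Section \ref{S:App} gives applications to sampling and to state surfaces.

\section{Background}\label{S:Back}

\subsection{Presses and principal minors}

We identify a black-and-white graph on a vertex set $V$ with its adjacency matrix $A$ over $\F$, where $A_{vv}=1$ if and only if $v$ is black. Write $A[X,Y]$ for the submatrix with rows $X$ and columns $Y$, and set $A[X]=A[X,X]$ and $A-X=A[V\setminus X]$. We omit braces around single vertices, and $e_v$ denotes a standard basis vector.

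Call $X\subset V$ {\it feasible} if $\det A[X]=1$. The empty set is feasible. For feasible $X$, let $A/X$ denote the Schur complement
\[A/X=A[Z]+A[Z,X]\,A[X]^{-1}A[X,Z],\qquad Z=V\setminus X.\]
Pressing $v$ changes $A$ to $A/v$. For $Y\subset Z$, one has
\[\det A[X\cup Y]=\det\,(A/X)[Y]\qquad\text{and}\qquad\rank(A/X)=\rank A-|X|.\]
Also, $(A/X)/Y=A/(X\cup Y)$ when $X\cup Y$ is feasible. This gives the following description; see \cite{cd}.

\begin{obs}\label{O:minors}
A sequence of distinct vertices can be pressed if and only if each of its initial segments is a feasible set. It is then successful if and only if its length is $\rank A$.
\end{obs}

Call a matrix $B$ {\it white} if all of its vertices are white, that is, if $\xi^TB\xi=0$ for all $\xi$. We will use these standard facts without comment.

\begin{obs}\label{O:white}
A white matrix has even rank. If it is invertible, then its inverse is white. Hence, if $X$ is feasible and $A[X]$ is white, then each vertex outside $X$ has the same color in $A/X$ as in $A$.
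\end{obs}

\subsection{Live graphs}

A component of $A$ is {\it dead} if it has at least two vertices and all of them are white. Let $W(A)$ be the union of the dead components, and call $A$ {\it live} if $W(A)=\varnothing$.

\begin{theorem}[Hannenhalli-Pevzner \cite{hp}]\label{T:HP}
A graph has a successful sequence if and only if it is live.
\end{theorem}

See \cite{bergeron,tbs} for short proofs. Another follows from Corollary \ref{C:descent}.

\begin{obs}\label{O:rankone}
If $B$ is white and $x$ is a vector, then $B+xx^T$ is live if and only if every component of $B$ with at least two vertices meets $\supp x$.
\end{obs}

Indeed, the black vertices of $B+xx^T$ are those of $\supp x$, and the rows of all other vertices are the same as in $B$.

\subsection{Closing vertices}

If $A$ is nonsingular, every successful sequence uses all of $V$. If $A$ is singular, every successful sequence omits a vertex. The following terminology treats the two cases together.

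A successful sequence {\it closes at} $p$ if $A$ is nonsingular and $p$ is its last entry, or if $A$ is singular and $p$ does not occur in it. Inside a sequence, the symbol $p^*$ stands for $p$ if $A$ is nonsingular, and for nothing if $A$ is singular. Define
\[T(A)=\begin{cases}\{p:\ A-p\text{ is nonsingular}\}&\text{if $A$ is nonsingular,}\\ \{p:\ \rank(A-p)=\rank A\}&\text{if $A$ is singular.}\end{cases}\]
In the first case, $T(A)$ is the set of black vertices of $A^{-1}$. In the second, it is the union of the supports of the vectors in $\ker A$. Observation \ref{O:minors} and Theorem \ref{T:HP} give:

\begin{obs}\label{O:close}
Some successful sequence closes at $p$ if and only if $p\in T(A)$ and $A-p$ is live. The sequences that do so are then those of the form $(X,p^*)$, where $X$ is successful for $A-p$. Moreover, $T(A/u)=T(A)\setminus u$ for every black vertex $u$.
\end{obs}

\subsection{State surfaces}\label{S:Surfaces}

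This subsection is not needed for the proof of Theorem \ref{T:main}, but it explains where the proof comes from. Let $D$ be a knot diagram, and let $F_x$ be the state surface of a state $x$ of $D$. Each crossing band of $F_x$ contains a vertical arc. Define a graph $A_x$ on the crossings of $D$ as follows. Two crossings are adjacent if their occurrences alternate in the Gauss code, and a crossing is black if its smoothing in $x$ disrespects the orientation of $D$.

\begin{prop}\label{P:dictionary}
The successful sequences of $A_x$ are the sequences of vertical arcs that cut $F_x$ down to a disk through surfaces with connected boundary.
\end{prop}

\begin{proof}
Cutting along the vertical arc at $c$ splices $D$ at $c$ according to $x$. The boundary stays connected exactly when $c$ is black. In that case the splice reverses the part of the Gauss code between the two occurrences of $c$. This reverses the colors of the neighbors of $c$ and complements the edges among them, so it changes $A_x$ to $A_x/c$.

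Close up each vertical arc with a segment of the knot. The resulting curves span $H_1(F_x;\F)$, and $A_x$ is their intersection matrix. The intersection form is nondegenerate, so $\rank A_x=\beta_1(F_x)$; compare \cite{cl}. Hence $F_x$ is a disk if and only if $A_x=0$.
\end{proof}

The components of $A_x$ correspond to the diagrammatic boundary connect summands of $F_x$, and the dead components correspond to the 2-sided summands other than disks. Thus $A_x$ is live exactly when every nontrivial summand is 1-sided. This is the property that Kindred preserves in \cite[\textsection\textsection3--4]{kindred}.

\section{Dead components}\label{S:White}

\subsection{Dead components created by a press}\label{S:Press}

Assume throughout \textsection\ref{S:Press} that $u$ is a black vertex of $A$ and that $W$ is a nonempty union of dead components of $A/u$. Set
\[R=V\setminus(W\cup u),\quad B=(A/u)[W],\quad N=(A/u)[R],\quad x=A[W,u],\quad a=A[R,u].\]
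Since $A/u=B\oplus N$, we have
\begin{equation}\label{E:blocks}
A[W]=B+xx^T,\qquad A[W,R]=xa^T,\qquad A[R]=N+aa^T.
\end{equation}
In particular, the black vertices of $A$ in $W$ are those of $\supp x$. If $A$ is live, then every component of $B$ meets $\supp x$.

Let $u'\in\supp x$, and let $b$ be the column of $B$ at $u'$. Note that $b\neq0$. The column of $A$ at $u'$ is $b+x$ on $W$, $1$ at $u$, and $a$ on $R$. Therefore:

\begin{obs}\label{O:uprime}
Write $W'=W\setminus u'$, and restrict $B$, $b$, $x$ to $W'$. Then $A'=A/u'$ satisfies
\[A'[W']=B+bb^T+bx^T+xb^T,\qquad A'[W',R]=ba^T,\qquad A'[R]=N.\]
Moreover, $u$ is white in $A'$, and its neighbors are the vertices of $\supp b$. These are also the black vertices of $A'$ in $W'$.
\end{obs}

\begin{lemma}\label{L:dead}
Let $E\subset V\setminus W$. Every dead component of $(A/u')-E$ is a dead component of $A[W]/u'$ or of $A-E$.
\end{lemma}

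\begin{proof}
In $A/u'$, the vertices of $\supp b$ are black, and they are adjacent to $u$ and to every vertex of $\supp a$. So a dead component avoids $u$ and $\supp a$. A vertex of $R\setminus\supp a$ has the same color and neighbors in $A/u'$ as in $A$, and none of these neighbors lie in $W\cup u$. Hence the component lies either in $W$ or in $R\setminus\supp a$. These two possibilities give the two conclusions.
\end{proof}

Taking $E=\varnothing$ gives our version of the step in which Kindred replaces a bad cut by a cut inside the 2-sided tangle.

\begin{cor}\label{C:descent}
If $A$ is live, then $\supp x\neq\varnothing$, and $W(A/u')\subset W\setminus u'$ for every $u'\in\supp x$.
\end{cor}

\subsection{Dead components created by a deletion}

\begin{lemma}\label{L:T}
Let $p\in T(A)$, and let $W$ be a nonempty union of dead components of $A-p$. Set $B=A[W]$ and $y=A[W,p]$. Then:
\begin{enumerate}
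\item The equation $Bc=y$ has a solution.
\item $T(A)$ contains the support of every solution $c$, and of every vector in $\ker B$.
\item $\ker(B+yy^T)=\ker B$, and $T(B+yy^T)\subset T(A)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose first that $A$ is nonsingular. Then so are $A-p$ and its direct summand $B$. Let $c=B^{-1}y$. The block inversion formula gives $A^{-1}[W]=B^{-1}+cc^T$, whose diagonal is $c$. So $T(A)\cap W=\supp c$.

Suppose instead that $A$ is singular, and choose $k\in\ker A$ with $k_p=1$. Its restriction $k_W$ satisfies $Bk_W=y$. Any $k'\in\ker B$ then satisfies $y^Tk'=k_W^TBk'=0$, so $k'$ extends by zero to a vector of $\ker A$. Every solution $c$ is the restriction of some $k+k'$. This proves (1) and (2) in both cases.

For (3), note that $y^Tc=c^TBc=0$, and that $y^Tk=c^TBk$ for all $k$. If $Bk=0$, then $y^Tk=0$, so $(B+yy^T)k=0$. Conversely, if $Bk=(y^Tk)y$, then multiplying by $c^T$ gives $y^Tk=0$, so $Bk=0$. If $B$ is singular, the last claim now follows from (2). If $B$ is nonsingular, then $(B+yy^T)^{-1}=B^{-1}+cc^T$, so $T(B+yy^T)=\supp c$, and again (2) applies.
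\end{proof}

\section{Technical lemmas}\label{S:Tech}

Call two successful sequences of a graph {\it equivalent} if they are related as in Theorem \ref{T:main}. Throughout \textsection\ref{S:Tech}, $A$ is a graph with two inequivalent successful sequences, and it has the fewest vertices among all such graphs. In particular, $A$ is live. Write $T=T(A)$.

To bound $d(P,Q)$, we will use one fact: if $P$ and $Q$ become equal when some set of $k$ vertices is erased from both, then $d(P,Q)\leq k$.

\begin{obs}\label{O:induct}
Two successful sequences of $A$ are equivalent if they begin with the same vertex or close at the same vertex. Moreover, no row of $A$ is zero, and no two rows are equal.
\end{obs}

The first statement follows from minimality, applied to $A/u$ or $A-p$. If row $p$ were zero, every successful sequence would close at $p$. If rows $p$ and $q$ were equal, then replacing $p$ by $q$ would change any successful sequence containing $p$ into one that closes at $p$.

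\subsection{Overview of cases}

Subsection \ref{S:Safe} shows that every black vertex $u$ begins a successful sequence, and that some successful sequence closes at each $p\in T$. By Observation \ref{O:induct}, each such $u$ or $p$ then determines an equivalence class.

Subsection \ref{S:Conflict} chooses $u$ and $p$ with different classes so that the dead part $W$ of $(A/u)-p$ is as small as possible. Both sets
\[S=\{\text{black vertices of $A$ in }W\}\qquad\text{and}\qquad C=T\cap W\]
are nonempty. Subsection \ref{S:Two} rules out the case $|S\cup C|\geq2$, and \textsection\ref{S:One} rules out the case $|S\cup C|=1$. In each case we exhibit sequences in the two classes with $d\leq4$.

\subsection{Beginnings and endings}\label{S:Safe}

\begin{lemma}\label{L:first}
For every black vertex $u$, the graph $A/u$ is live.
\end{lemma}

\begin{proof}
Suppose that $W=W(A/u)$ is nonempty, and use the notation of \textsection\ref{S:Press}. We will show that all successful sequences are equivalent.

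Assume first that $R=\varnothing$. Then $A/u$ is white, and so is each of its Schur complements. So in any successful sequence, $u$ is last or absent. If it is never absent, then $\rank(A-u)=\rank A-1$, and the successful sequences of $A$ are those of $A-u$ followed by $u$. These are equivalent, by minimality. Otherwise, $\rank(A-u)=\rank A$. Then for any successful sequence $(X,u)$, the matrix $(A-u)/X$ has rank one, so it has a black vertex $v$. The sequence $(X,v)$ is successful and closes at $u$. Again, all successful sequences are equivalent.

Assume now that $R\neq\varnothing$. Let $Y=W\cup u$, and fix a successful sequence $Z$ of the live graph $N$. By (\ref{E:blocks}), $A[Y,R]=A[Y,u]\,a^T$. If $X$ is successful for $A[Y]$, then $A[Y]/X=0$, so $A[u,X]A[X]^{-1}A[X,u]=A_{uu}=1$. Hence $(A/X)[R]=A[R]+aa^T=N$, and $(X,Z)$ is successful for $A$. Call these sequences {\it standard}. They are all equivalent, by minimality applied to $A[Y]$.

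Let $P$ be any successful sequence, and suppose that it closes at $p$. Then $A-p$ is live. It remains to show that $P$ is equivalent to a standard sequence.

If $p\notin W$, let $u'$ begin a successful sequence of $A[W]$, which is live by Observation \ref{O:rankone}. Lemma \ref{L:dead} with $E=p$ shows that $(A/u')-p$ is live, so some sequence begins with $u'$ and closes at $p$. The same lemma, applied to $A[Y]$, shows that $A[Y]/u'$ is live, so some standard sequence begins with $u'$. Now use Observation \ref{O:induct}.

If $p\in W$, then $p\in T(B\oplus N)$. Since $B$ and $B-p$ cannot both be nonsingular, $A$ is singular and $\rank(B-p)=\rank B$. Thus $\rank A[Y\setminus p]=\rank A[Y]$. A dead component of $A[Y\setminus p]$ would avoid $u$ and $\supp x$, so it would be dead in $A-p$. Hence $A[Y\setminus p]$ is live, and some standard sequence closes at $p$.
\end{proof}

\begin{lemma}\label{L:last}
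For every $p\in T$, the graph $A-p$ is live.
\end{lemma}

\begin{proof}
Suppose that $W=W(A-p)$ is nonempty. Set $B=A[W]$, $y=A[W,p]$, and $R=V\setminus(W\cup p)$. Since $A$ is live, every component of $B$ meets $\supp y$, so $B+yy^T$ is live. Choose a successful sequence of $B+yy^T$, and suppose that it begins with $m$ and closes at $p'$. By Lemma \ref{L:T}, it has length $\rank B\geq2$, and $p'\in T$. In particular, $m\in\supp y\setminus p'$. Also, $(B+yy^T)-p'$ is live.

We claim that $(A/u)-p'$ is live for every black vertex $u$. Note that $u\notin W$, and that $A/u$ is live.

If $u\neq p$, then in $A/u$ the set $W$ still induces $B$ and is attached to the rest of the graph only at $p$, by $y$. Some path in $A/u$ joins $p$ to a black vertex and avoids $W$. So a dead component of $(A/u)-p'$ would avoid $p$ and the neighbors of $p$. It would then be dead in $A/u$ or in $(B+yy^T)-p'$, which is impossible.

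If $u=p$, then $(A/p)[W]=B+yy^T$ and $(A/p)[W,R]=ya^T$, where $a=A[R,p]$. The black vertex $m$ is adjacent to all of $\supp a$. So a dead component of $(A/p)-p'$ would avoid $\supp y$ and $\supp a$, and again it would be dead in $A/u$ or in $(B+yy^T)-p'$.

This proves the claim. Thus every black vertex begins a sequence that closes at $p'$. By Observation \ref{O:induct}, all successful sequences are equivalent, a contradiction.
\end{proof}

For a black vertex $u$, let $[u]$ be the equivalence class containing the sequences that begin with $u$. For $p\in T$, let $\cl p$ be the class containing those that close at $p$. Every class has both of these forms.

\subsection{A minimal conflict}\label{S:Conflict}

A {\it conflict} is a pair $(u,p)$ of distinct vertices, with $u$ black and $p\in T$, such that $[u]\neq\cl p$. Its {\it obstruction} is $W((A/u)-p)$. This set is nonempty, or else some sequence would begin with $u$ and close at $p$.

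\begin{prop}\label{P:exists}
There is a conflict.
\end{prop}

\begin{proof}
Suppose not, and choose black vertices $u,w$ with $[u]\neq[w]$. Any $p\in T\setminus\{u,w\}$ would satisfy $[u]=\cl p=[w]$. Since there are at least two classes, it follows that $T=\{u,w\}$ and $\cl u\neq\cl w$. In the same way, $u$ and $w$ are the only black vertices.

If $A$ is singular, then it has a nonzero kernel vector supported in $\{u,w\}$, contrary to Observation \ref{O:induct}. So $A$ is nonsingular. For all $\xi$,
\[\xi^T\diag A=\xi^TA\xi=(A\xi)^TA^{-1}(A\xi)=\xi^TA\diag(A^{-1}).\]
Hence $A(e_u+e_w)=e_u+e_w$. Thus $u$ and $w$ have the same neighbors outside $\{u,w\}$, and exchanging them is an automorphism of $A$. It carries a sequence in $[u]$ to a sequence in $[w]$ with $d\leq2$, a contradiction.
\end{proof}

For the rest of \textsection\ref{S:Tech}, fix a conflict $(u,p)$ whose obstruction $W$ has as few vertices as possible. Let $R=V\setminus(W\cup\{u,p\})$, and define $B$, $N$, $x$, $a$ as in \textsection\ref{S:Press}, applied to the live graph $A-p$. Also set
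\[y=(A/u)[W,p],\qquad q=(A/u)[R,p],\qquad S=\supp x,\qquad C=T\cap W.\]
Every component of $B$ meets $S$, since $A-p$ is live. Every component of $B$ meets $\supp y$, since $A/u$ is live. By Lemma \ref{L:T}, applied to $A/u$, we can write $y=Bc$ with $\varnothing\neq\supp c\subset C$.

\begin{obs}\label{O:N}
Every component of $N$ contains a black vertex. Moreover, $p$ is black in $A/u$ or $q\neq0$.
\end{obs}

For the first statement, it suffices to see that $(A/u)-p$ has no zero row. If $A$ is nonsingular, then so is $(A/u)-p$. If $A$ is singular, then column $p$ of $A/u$ is a combination of the other columns. So a zero row of $(A/u)-p$ would be a zero row of $A/u$. The corresponding row of $A$ would be zero or equal to row $u$, contrary to Observation \ref{O:induct}. The second statement holds because otherwise $W\cup p$ would be a dead component of $A/u$.

\begin{prop}\label{P:classes}
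If $u'\in S$, then $[u']=\cl p$. If $p'\in C$, then $\cl{p'}=[u]$.
\end{prop}

\begin{proof}
Corollary \ref{C:descent} gives $W((A/u')-p)\subset W\setminus u'$. By Observation \ref{O:N}, each vertex of $R\cup p$ is joined within $(A/u)[R\cup p]$ to a black vertex, so $W((A/u)-p')\subset W\setminus p'$. By the minimality of $W$, neither $(u',p)$ nor $(u,p')$ is a conflict.
\end{proof}

\subsection{The case $|S\cup C|\geq2$}\label{S:Two}

\begin{prop}\label{P:pendant}
Suppose that $u'\in S$ and $p'\in C$ are distinct. Then $p'$ is the only neighbor of $u'$ in $B$. Moreover, $y_{u'}=1$, $q=a$, and $p$ is black in $A/u$.
\end{prop}

\begin{proof}
By Proposition \ref{P:classes}, $(u',p')$ is a conflict, so its obstruction has at least $|W|$ vertices. This obstruction is disjoint from $R$, because $(A/u')[R]=N$. Hence it is all of $(W\cup\{u,p\})\setminus\{u',p'\}$.

The neighbors of $u'$ in $B$ are black in $A/u'$, by Observation \ref{O:uprime}, so $p'$ is the only one. Also, $p$ is white in $A/u'$ and has no neighbor in $R$. Using $A_{pu'}=y_{u'}+A_{pu}$ and $A[R,u']=a$, we compute
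\[0=(A/u')_{pp}=(A/u)_{pp}+y_{u'},\qquad 0=(A/u')[R,p]=q+y_{u'}a.\]
Observation \ref{O:N} now forces $y_{u'}=1$, and the other claims follow.
\end{proof}

\begin{lemma}\label{L:two}
The case $|S\cup C|\geq2$ does not occur.
\end{lemma}

\begin{proof}
Otherwise, we can choose distinct $u'\in S$ and $p'\in C$. Set $W_0=W\setminus\{u',p'\}$, $B_0=B[W_0]$, and $t=B[W_0,p']$.

Proposition \ref{P:pendant} applies to every such choice. So $C\cap W_0=\varnothing$, since $u'$ has only one neighbor in $B$. Also $S\cap W_0=\varnothing$, since a vertex of $S\cap W_0$ would have the same row as $u'$ in $A/u$, and hence in $A$. It follows that $B$ is connected, so every component of $B_0$ meets $\supp t$. It also follows that $c$ is supported in $\{u',p'\}$. Since $c_{p'}=(Bc)_{u'}=1$, the restriction of $y=Bc$ to $W_0$ is $t$.

Therefore $(A/u)-p'$, with its vertices in the order $p,u',W_0,R$, is
\[\begin{pmatrix}1&1&t^T&a^T\\ 1&0&0&0\\ t&0&B_0&0\\ a&0&0&N\end{pmatrix}.\]
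This graph is live. By Observation \ref{O:uprime}, with $b=e_{p'}$, the same matrix describes $(A/u')-p$, with its vertices in the order $p',u,W_0,R$.

Let $X$ be a successful sequence of the first graph, and let $X'$ be the corresponding sequence of the second. Then $(u,X,p'^{*})\in[u]$ and $(u',X',p^*)\in\cl p$. These two sequences become equal when $u,u',p,p'$ are erased. So $[u]=\cl p$, a contradiction.
\end{proof}

\subsection{The case $|S\cup C|=1$}\label{S:One}

Assume throughout \textsection\ref{S:One} that $S=C=\{w\}$. Then $[w]=\cl p$ and $\cl w=[u]$. Set $W_0=W\setminus w$, $B_0=B[W_0]$, and $t=B[W_0,w]$.

We have $x=c=e_w$, so $y=Be_w$, and $B$ is connected. By Lemma \ref{L:T}, any vector of $\ker B$ is supported at $w$, so $B$ is nonsingular. Passing from $A/u$ back to $A$ gives:

\begin{obs}\label{O:shape}
The rows $u$ and $w$ of $A$ agree outside $W_0$. Moreover, $A[W_0]=B_0$ and $A[W_0,w]=A[W_0,p]=t$, and no other edge leaves $W_0$.
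\end{obs}

For $X\subset V\setminus W_0$, define
\[\varepsilon(X)=\sum_{v\in X\cap\{w,p\}}\det A[X\setminus v]\ \in\F.\]

\begin{prop}\label{P:mu}
For all $X\subset V\setminus W_0$, we have $\det A[X\cup W_0]=\varepsilon(X)$. There is an ordering $\mu$ of $W_0$ which can be pressed in $A/X$ whenever $X$ is feasible and $\varepsilon(X)=1$.
\end{prop}

\begin{proof}
For any square matrix $H$ and vector $m$,
\[\det\begin{pmatrix}H&mt^T\\ tm^T&B_0\end{pmatrix}=\det H\det B_0+\big(m^T\adj(H)\,m\big)\big(t^T\adj(B_0)\,t\big).\]
This is the matrix determinant lemma when $H$ is invertible, and it extends to all $H$ as a polynomial identity in characteristic two. Here $\det B_0=0$, since $B_0$ is white of odd order. Applying the identity to $B$ gives $t^T\adj(B_0)\,t=1$.

Now take $H=A[X]$, and let $m$ be the indicator vector of $X\cap\{w,p\}$. Since $\adj(H)$ is symmetric, $m^T\adj(H)\,m=\varepsilon(X)$. This proves the first claim. If $X$ is feasible, then $(A/X)[W_0]=B_0+\varepsilon(X)\,tt^T$. The matrix $B_0+tt^T$ has determinant $1$, and it is live because $B$ is connected. Let $\mu$ be one of its successful sequences.
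\end{proof}

Let $L=A[R\cup u]$ and $K=A[R\cup\{u,p\}]$. The graph $L$ has a successful sequence that begins with $u$, since $L/u=N$ is live. Also $\rank(A-p)=\rank L+|W|$.

\begin{prop}\label{P:three}
Let $\tau$ be a successful sequence of $L$.
\begin{enumerate}
\item[(a)] If $\tau=(\tau_1,\tau_2)$ and $p$ is black in $A/\tau_1$, then $(\tau_1,p,\mu,\tau_2,w^*)\in[u]$.
\item[(b)] If $\tau=(\tau_1,u,\tau_2)$, then $(\tau_1,w,\mu,u,\tau_2,p^*)\in\cl p$.
\item[(c)] If $\tau=(u,\tau_1,\tau_2)$ and $\tau_1$ is a feasible set of $A$, then $(w,\tau_1,\mu,u,\tau_2,p^*)\in\cl p$.
\end{enumerate}
\end{prop}

\begin{proof}
Each sequence has length $\rank A$. In each, the part before $\mu$ can be pressed; for (b) and (c), this uses Observation \ref{O:shape}. The value of $\varepsilon$ on this part is $\det A[\tau_1]=1$, so $\mu$ can be pressed next.

Apart from the whole of $V$, each later initial segment consists of $W_0$, exactly one of $p$ and $w$, and an initial segment of $\tau$. It is feasible by Proposition \ref{P:mu}. So all three sequences are successful. The first closes at $w$, and the others close at $p$.
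\end{proof}

\begin{prop}\label{P:K}
If $\tau=(v_1,\hdots,v_n)$ is successful for $L$, then for some $i\leq n$ the sequence $(v_1,\hdots,v_i,p,v_{i+2},\hdots,v_n)$ is successful for $K$. Moreover, $\rank K=\rank A-|W|$.
\end{prop}

\begin{proof}
Suppose that $A$ is nonsingular. Then $L$ is nonsingular, and $1=\varepsilon(V\setminus W_0)=\det K$, because $A[R\cup\{u,w\}]$ has two equal rows. Take $i=n$.

Suppose that $A$ is singular, and choose $k\in\ker(A/u)$ with $k_p=1$. Then $Bk_W=y$, so $k_W=e_w$ and $y^Tk_W=0$. Hence $k$ restricts to a kernel vector of $K/u$. Thus $\rank K=\rank L$, and $\tau$ is successful for $K$. Row $p$ of $K$ is nonzero, by Observation \ref{O:N}, and it becomes zero when some $v_{i+1}$ is pressed. Just before that press, rows $p$ and $v_{i+1}$ are equal, so $p$ can be pressed instead.
\end{proof}

\begin{lemma}\label{L:one}
The case $|S\cup C|=1$ does not occur.
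\end{lemma}

\begin{proof}
Fix a successful sequence $\tau=(u,r_1,\hdots,r_n)$ of $L$. If $p$ is black in $A$, then parts (a) and (b) of Proposition \ref{P:three} give
\[(p,\mu,\tau,w^*)\in[u]\qquad\text{and}\qquad(w,\mu,\tau,p^*)\in\cl p,\]
with $d\leq2$. So $p$ is white.

Next, no successful sequence $\tau'$ of $L$ contains $u$ in a position other than the first. Indeed, Proposition \ref{P:K} provides an initial segment of $\tau'$ after which $p$ is black, and this segment is nonempty. Parts (a) and (b), applied to $\tau'$, would then give sequences in $[u]$ and $\cl p$ with the same first vertex.

Write $R_l=\{r_1,\hdots,r_l\}$. By Proposition \ref{P:K}, there is an $i\geq0$ such that
\[\kappa=(u,r_1,\hdots,r_i,p,r_{i+2},\hdots,r_n)\]
is successful for $K$. Let $j\leq i$ be the largest index for which $R_j$ is feasible in $A$, and set $A'=A/R_j$. Then $u$ is black in $A'$, since $R_j\cup u$ is feasible.

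We claim that $A[R_j]$ is white. Write $R_j=Y_0\sqcup Y_1$, where $Y_0=W(A[R_j])$. Both parts are feasible, and no edge joins them. The graph $A[Y_1]$ is live, so let $\sigma_1$ be a successful sequence for it. By Observation \ref{O:white}, $u$ has the same color in $A/Y_1$ as in $A'$, so it can be pressed after $\sigma_1$. Every component of $A[Y_0]$ has a neighbor of $u$, since $A[R_j\cup u]$ is live. By Observation \ref{O:rankone}, some ordering $\sigma_0$ of $Y_0$ can therefore be pressed next. So $(\sigma_1,u,\sigma_0,r_{j+1},\hdots,r_n)$ is successful for $L$. By the previous paragraph, $Y_1=\varnothing$. This proves the claim.

In particular, $p$ is white in $A'$. Let $\sigma=(r_1,\hdots,r_j)$. Part (c) gives
\[P=(w,\sigma,\mu,u,r_{j+1},\hdots,r_n,p^*)\in\cl p.\]

If $A'_{up}=1$, then $p$ is black in $A'/u$. Part (a) gives
\[(u,\sigma,p,\mu,r_{j+1},\hdots,r_n,w^*)\in[u],\]
which agrees with $P$ once $u,w,p$ are erased. So $A'_{up}=0$. Thus $p$ is white in $A'/u$, and hence $j<i$. Let $z=r_{j+1}$. This vertex is white in $A'$, by the maximality of $j$, and it is black in $A'/u$. So $A'_{uz}=1$.

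If $A'_{zp}=1$, then $z$ and $p$ are adjacent in $A'/u$, so $p$ is black in $A'/\{u,z\}$. Part (a) gives
\[(u,\sigma,z,p,\mu,r_{j+2},\hdots,r_n,w^*)\in[u],\]
which agrees with $P$ once $u,w,p,z$ are erased. So $A'_{zp}=0$.

We now show by induction that $A'_{zr_l}=0$ for $j+2\leq l\leq i$. Let $Y=\{r_{j+2},\hdots,r_{l-1}\}$. By induction, the white vertex $z$ has no neighbor in $Y$. Expanding along row $z$ and column $z$ gives
\[1=\det A'[Y\cup\{z,u\}]=\det A'[Y]\qquad\text{and}\qquad 0=\det A'[Y\cup\{z,r_l\}]=A'_{zr_l}\det A'[Y].\]
Here the first determinant is $1$ because $R_{l-1}\cup u$ is feasible, and the second is $0$ by the maximality of $j$. This completes the induction.

Hence row $z$ of $A'[(R_i\setminus R_j)\cup p]$ is zero, and so $\det A[R_i\cup p]=0$. Consider the two sequences
\[(u,r_1,\hdots,r_i,p,\mu,w,r_{i+2},\hdots,r_n)\qquad\text{and}\qquad(w,r_1,\hdots,r_i,p,\mu,u,r_{i+2},\hdots,r_n).\]
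Both have length $\rank A$, and in both the part before $\mu$ can be pressed. The value of $\varepsilon$ on this part is $\det A[R_i\cup u]=1$ for the first sequence, and $\det A[R_i\cup p]+\det A[R_i\cup w]=1$ for the second. So $\mu$ can be pressed next.

Each later initial segment has the form $X\cup w\cup W_0$, where $X$ is an initial segment of $\kappa$ containing $u$ and $p$. It is feasible, because
\[\varepsilon(X\cup w)=\det A[X]+\det A[(X\setminus p)\cup w]=1+0;\]
the last matrix has two equal rows. Thus both sequences are successful. They lie in $[u]$ and $[w]=\cl p$, and they have $d\leq2$. This is the final contradiction.
\end{proof}

\section{Main theorem}\label{S:Main}

We can now prove the theorem stated in the introduction.

\begin{theorem}[Theorem \ref{T:main}]
Any two successful pressing sequences of a black-and-white graph are equivalent.
\end{theorem}

\begin{proof}
Otherwise, take a counterexample $A$ with the fewest vertices. By Lemmas \ref{L:first} and \ref{L:last} and Proposition \ref{P:exists}, $A$ has a conflict. Choose one whose obstruction is as small as possible. Then $S\cup C$ is nonempty, which contradicts Lemma \ref{L:two} or Lemma \ref{L:one}.
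\end{proof}

The configuration in Lemma \ref{L:two} shows why the conjecture needs the constant four.

\begin{prop}\label{P:sharp}
For each even $k\geq2$, there is a graph on $k+4$ vertices with exactly two successful sequences $P$ and $Q$, and $d(P,Q)=4$.
\end{prop}

\begin{proof}
Take a 5-cycle with consecutive vertices $m_1,p,u,u',p'$, and attach a path $m_1,m_2,\hdots,m_k$. Color $u$ and $u'$ black and all other vertices white. By symmetry, it suffices to find the successful sequences that begin with $u$.

After $u$, only $p$ is black. After $p$, the graph consists of the triangle $u',p',m_1$ and the attached path, and its black vertices are $u'$ and $m_1$. Pressing $u'$ now would leave the path as a dead component, so $m_1$ comes next. Then $p'$ and $m_2$ are black, and the only neighbor of $u'$ or of $p'$ is $m_2$. Pressing $p'$ would leave a dead component, so $m_2$ comes next.

If $k>2$, this returns us to the triangle with a shorter path, starting at $m_3$. If $k=2$, only the edge $u'p'$ remains, with $u'$ black and $p'$ white. So the only successful sequences are
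\[(u,p,m_1,\hdots,m_k,u',p')\qquad\text{and}\qquad(u',p',m_1,\hdots,m_k,u,p).\]
Their longest common subsequence has length $k$.
\end{proof}

\section{Applications}\label{S:App}

\subsection{Sampling}

The purpose of the conjecture in \cite{bfm} was to justify a Markov chain of the following kind. Let $A$ be a live graph of rank $r\geq4$, and let $P$ be a successful sequence. Choose two 4-element subsets $I,J\subset\{1,\hdots,r\}$ and a 4-tuple of vertices, all uniformly and independently. Delete the entries of $P$ in the positions $I$, and insert the chosen vertices so that they occupy the positions $J$. Move to the new sequence if it is successful, and otherwise stay at $P$. Each step takes polynomial time.

\begin{cor}\label{C:chain}
For every live graph of rank at least four, and from every starting sequence, this chain converges to the uniform distribution on the successful sequences.
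\end{cor}

\begin{proof}
Exchanging $I$ with $J$, and the inserted vertices with the deleted ones, shows that the transition matrix is symmetric. Its $(P,Q)$ entry is positive whenever $d(P,Q)\leq4$. So the chain is aperiodic, and by Theorem \ref{T:main} it is irreducible.
\end{proof}

In particular, this applies to the overlap graphs of signed permutations, which were the motivating case. We make no claim about the rate of convergence.

\subsection{Cutting state surfaces}

Combining Theorem \ref{T:main} with Proposition \ref{P:dictionary} returns us to the setting of \cite{kindred}.

\begin{cor}\label{C:surfaces}
Let $F_x$ be a state surface from any knot diagram. Any two sequences of vertical arcs that cut $F_x$ down to a disk, through spanning surfaces for knots, are related by a chain of such sequences in which each step removes and reinserts at most four cuts.
\end{cor}

\end{document}
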